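\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
Greaves, Iverson, Jasper, and Mixon attained Gerzon's bound of $\binom{d+1}{2}$ equiangular lines in a finite orthogonal geometry whenever the characteristic divides $d-7$, using vectors of norm $3$ with scalar products $\pm1$.
We prove that the bound is asymptotically sharp in every odd characteristic $p$ and for every norm $a\in\F_p\setminus\{\pm1\}$: all large dimensions $d$ admit $\binom{d+1}{2}-O(d^{2-\epsilon})$ such lines, and these can be chosen to form an equiangular tight frame when $d\equiv a \pmod p$.
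The same method shows that the Bell--Rowlinson bound is asymptotically sharp for each integer graph eigenvalue other than $0$ and $-1$.
We also prove that exact equality in Gerzon's bound forces $a^2=d+2$, and we determine all dimensions $d\leq 38$ in which it occurs.
\end{abstract}

\title[Gerzon's bound is asymptotically sharp at every norm]{Equiangular lines in orthogonal geometry: \\ Gerzon's bound is asymptotically sharp at every norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $q=p^l$ be odd, and give $\F_q^d$ a nondegenerate symmetric bilinear form.
Vectors $\varphi_1,\dotsc,\varphi_n$ make an \textbf{$(a,b)$-equiangular system} if each has \textbf{norm} $\langle\varphi_i,\varphi_i\rangle=a$ and $\langle\varphi_i,\varphi_j\rangle^2=b$ for $i\neq j$.
Provided $a^2\neq b$, they obey \textbf{Gerzon's bound} $n\leq\binom{d+1}{2}$, just as real equiangular lines do~\cite{FFF1,LS73}.
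A system that attains the bound is an \textbf{equiangular tight frame} (ETF).
Apart from trivial cases, we may scale the form so that $b=1$.

Greaves, Iverson, Jasper, and Mixon~\cite{FFF2} discovered that Gerzon's bound is attained in infinitely many dimensions: triangular graphs give a $(3,1)$-equiangular system of $\binom{d+1}{2}$ vectors whenever $p$ divides $d-7$.
Their construction is tied to the norm $a=3$.
They ask whether other norms are subject to better, ``relative'' bounds, as happens over the reals~\cite[Remark~5.9 and Problem~5.10]{FFF2}.
Their theorem also leaves out the dimensions for which $|d-7|$ is a power of~$2$.
Among these, $d=3$ and $d=23$ are covered by real ETFs, and they exclude $d=5$ by computer.

In this paper, we show that the norm has no effect on the leading term.
For every odd prime $p$, every $a\in\F_p\setminus\{\pm1\}$, and every large $d\equiv a\pmod p$, we construct an ETF with norm $a$ and
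\begin{equation}
\label{eq: main}
n\geq\binom{d+1}{2}-O(d^{2-\epsilon})
\end{equation}
vectors in an orthogonal geometry on $\F_p^d$, where $\epsilon>0$ depends only on $p$ (Theorem~\ref{thm: main}).
It follows that every orthogonal geometry of large dimension $d$ and characteristic $p$ contains an $(a,1)$-equiangular system satisfying~\eqref{eq: main} (Corollary~\ref{cor: all d}).
The range of $a$ is complete, since $n\leq 2d$ when $a\notin\F_p$.

For norms other than $\pm3$, the earlier constructions known to us fall short of~\eqref{eq: main} by a constant factor.
The blocks of a Steiner system $S(2,k,d)$ give about $d^2/(k(k-1))$ vectors of norm $2k-1$, which is at most $d^2/6$ once $k\geq3$.
De~Caen's real lines~\cite{dC00} can be reduced modulo $p$ to give about $\frac29d^2$ vectors, for norms $2^t+1$ and a sparse set of dimensions.
Bukh~\cite[Theorem~4]{Bu17} found the quadratic order of growth in the equivalent language of low-rank matrices with two off-diagonal values, without determining the constant; see~\cite{RY26} for recent work on three values.
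The core of our construction works over the integers.
As a result, the bound of Bell and Rowlinson~\cite{BR03} on eigenvalue multiplicities of graphs is asymptotically sharp for each integer eigenvalue to which it applies (Corollary~\ref{cor: graphs}).

Exact equality behaves differently.
We prove that $n\leq\frac12(d^2+1)$ unless $a^2=d+2$ in $\F_q$ (Theorem~\ref{thm: gap}).
This answers a question from~\cite[Example~5.8]{FFF2}, and it shows that the condition $p\mid d-7$ is necessary as well as sufficient for equality at norm~$3$.
We then prove that, for $2\leq d\leq38$, Gerzon's bound is attained in some finite orthogonal geometry if and only if $d\notin\{5,6,8,9,11,15\}$ (Theorem~\ref{thm: small}).
We do not settle exact equality in the remaining dimensions $d=7+2^j$, $j\geq5$.

Section~\ref{sec: prelim} collects the facts we need about frames.
Section~\ref{sec: boolean} contains the central construction, which Section~\ref{sec: ETF} converts into ETFs.
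Section~\ref{sec: necessary} gives necessary conditions for equality, and Section~\ref{sec: small} applies them in small dimensions.

\section{Preliminaries}
\label{sec: prelim}

\subsection{Review of frames and equiangular lines}
Throughout, $q=p^l$ is odd.
A \textbf{quadratic space}, or \textbf{orthogonal geometry}, is a finite-dimensional vector space with a nondegenerate symmetric bilinear form; see~\cite{Gr02} for background, including Witt's extension theorem.
We write $uv^\dagger$ for the operator $x\mapsto\langle v,x\rangle u$.
A spanning sequence $\{\varphi_i\}_{i\in[n]}$ is a \textbf{frame}, and it is \textbf{$c$-tight} if $\sum_i\varphi_i\varphi_i^\dagger=cI$.
An \textbf{$(a,b,c)$-ETF} is an $(a,b)$-equiangular $c$-tight frame.
The all-ones matrix and vector are $J$ and $\one$, and $\one_D$ is the indicator of a set $D$.

\begin{proposition}[\cite{FFF1}; see also {\cite[Section~2.3]{FFF2}}]
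\label{prop: basics}
The following hold over $\F_q$.
\begin{itemize}
\item[(a)] A symmetric matrix $G$ of rank $d$ is the Gram matrix of a frame for a $d$-dimensional quadratic space. That frame is $c$-tight if and only if $G^2=cG$.
\item[(b)] If $a^2\neq b$, an $(a,b)$-equiangular system in dimension $d$ has at most $\binom{d+1}{2}$ vectors, and in case of equality it is an ETF.
\item[(c)] An $(a,b,c)$-ETF of $n$ vectors in dimension $d$ satisfies $na=dc$ and $a(c-a)=(n-1)b$.
\end{itemize}
\end{proposition}

The phrase ``Gerzon's bound is attained'' will always include the hypothesis $a^2\neq b$.

\begin{proposition}[{\cite[Theorem~5.4, Proposition~3.2, Theorem~6.1]{FFF2}}]
\label{prop: known}
If $d>1$ and $p$ divides $d-7$, there is a $(3,1,12)$-ETF of $\binom{d+1}{2}$ vectors in an orthogonal geometry on $\F_p^d$.
Gerzon's bound is also attained in dimensions $3$ and $23$, by reducing real ETFs modulo large primes.
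It is not attained in dimension~$5$ for any odd $q$.
\end{proposition}

\subsection{Initial observations}
Suppose $a^2\neq b$ and $n>d$.
Then $b\neq0$, as otherwise the vectors would be linearly independent.
So $b$ is a nonzero square, and after scaling the form we have $b=1$.
The Gram matrix is now $S+aI$, where $S$ has zero diagonal and $\pm1$ elsewhere.

\begin{lemma}
\label{lem: prime field}
An $(a,1)$-equiangular system in dimension $d$ with $a\notin\F_p$ has at most $2d$ vectors.
\end{lemma}

\begin{proof}
The matrix $S$ is defined over $\F_p$, so its distinct eigenvalues $-a$ and $-a^p$ both have multiplicity at least $n-d$.
\end{proof}

For $a=2k-1$, we will seek the Gram matrix in the form $2M-J$, where $M$ is symmetric with diagonal $k$ and all other entries in $\{0,1\}$.
The excluded norms $a=\pm1$ correspond to $k=0,1$.

\section{Boolean functions with two leading terms}
\label{sec: boolean}

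Take $k$ parallel classes in an affine plane with $N^2$ points, and let $M_{xy}$ count the classes in which $x$ and $y$ share a line.
This matrix has the form we want, and its rational rank is about $kN$.
The case $k=2$, with rank about $2N$, underlies the triangular graphs.
In this section we achieve rank $(2+o(1))N$ for every $k$.

Fix an integer $k\geq2$ and a prime $p$, and put
\[
h=\tbinom k2,\qquad s=2h+1,\qquad \nu=729s+728.
\]
The parameter $m$ runs through sufficiently large powers of $p$, and implied constants depend only on $k$ and $p$.
All functions in this section are integer-valued and defined on finite abelian groups, and $\delta$ is the indicator of~$0$.
A function is \textbf{Boolean} if it is even and takes values in $\{0,1\}$.
It is \textbf{$k$-Boolean} if it is even, equals $k$ at $0$, and takes values in $\{0,1\}$ elsewhere.
It has \textbf{index} at most $\iota$ if it is constant on the cosets of a subgroup of index at most $\iota$.

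\begin{theorem}
\label{thm: two terms}
Let $A$ be the elementary abelian $p$-group of order $N=m^\nu$.
There is a $k$-Boolean function $g$ on $A\times A$ such that
\[
g(u,v)-h\,\delta(u)-\delta(v)
\]
is a sum of $O(1)$ functions of index at most $N/m$.
\end{theorem}

The proof starts from a sum of $k$ subgroup indicators and splits it into two parts, each Boolean up to terms of small index.
Adjoining small factors to the group then lets us simplify one part while holding the other fixed.

\subsection{Words and pairs}
For $0\leq j\leq6$, put $m_j=m^{3^{6-j}}$ and $\Pi_j=\F_{m_j}^2$.
In each of these planes, let $K_0,K_1,\dotsc$ be the indicators of distinct lines through the origin.
Thus $K_iK_l=\delta$ for $i\neq l$.
Define
\[
\Omega_0=\Pi_0^s,\qquad \Omega_j=\Pi_j\times\Pi_j\times\Omega_{j-1}.
\]
Then $|\Omega_j|=N_j^2$, where $N_0=m_0^s$ and $N_j=m_j^2N_{j-1}$; in particular $N_6=m^\nu$.
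A function on $\Omega_j$ is \textbf{negligible} if it is a sum of $O(1)$ functions of index at most $N_j/m_j$.
We write $f\approx f'$ when $f-f'$ is negligible, and we call $f$ \textbf{nearly Boolean} (or \textbf{nearly $k$-Boolean}) if $f\approx f'$ for a Boolean (or $k$-Boolean) function $f'$.

A \textbf{word} $E=(i_1,\dotsc,i_s)\in\{0,\dotsc,k\}^s$ determines the function
\[
E(x)=K_{i_1}(x_1)\dotsm K_{i_s}(x_s)
\]
on $\Omega_0$, which is the indicator of a subgroup of index $N_0$.
Any product of fewer than $s$ of its factors is negligible.
A \textbf{combination} is a formal integer combination of words that does not depend on $m$; we use the same symbol for the corresponding function.
Put $[E,F]=1$ if the words $E$ and $F$ differ in every position, and $[E,F]=0$ otherwise.
Extend this pairing bilinearly to combinations.

Denote the coordinates of $\Omega_j$ by $(u_j,v_j,\dotsc,u_1,v_1,x)$, and set
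\[
Z_j=\delta(u_1)\dotsm\delta(u_j),\qquad Z_j'=\delta(v_1)\dotsm\delta(v_j),\qquad Z_0=Z_0'=1.
\]

\begin{definition}
For combinations $Q$ and $Q'$, write $Q\perp_jQ'$ if $\eta Z_jQ+\eta'Z_j'Q'$ is nearly Boolean on $\Omega_j$ for all $\eta,\eta'\in\{0,\pm1\}$.
Combinations $P$ and $P'$ form a \textbf{$k$-pair at level $j$} if $Z_jP$ and $Z_j'P'$ are nearly Boolean and their sum is nearly $k$-Boolean.
\end{definition}

Both notions are symmetric in their two arguments, as we see by exchanging every $u_i$ with $v_i$.

\begin{lemma}
\label{lem: select}
Let $0\leq j\leq5$. Let $Q$ and $Q'$ belong to the integer spans of nonempty finite families of combinations $\{Q_r\}$ and $\{Q_t'\}$, respectively.
\begin{itemize}
\item[(a)] If $Q_r\perp_jQ_t'$ for all $r$ and $t$, then $Q\perp_{j+1}Q'$.
\item[(b)] If $(P,P')$ is a $k$-pair at level $j$ and $Q_r\perp_jP'$ for all $r$, then $(P+Q,P')$ is a $k$-pair at level $j+1$.
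\end{itemize}
Furthermore, each of the two notions passes from level $j$ to level $j+1$.
\end{lemma}

\begin{proof}
Write the points of $\Omega_{j+1}$ as $(u,v,y)$ with $y\in\Omega_j$.
Since $m_j=m_{j+1}^3$,
\[
m_{j+1}^4\cdot N_j/m_j=m_{j+1}N_j=N_{j+1}/m_{j+1}.
\]
Hence the product of any function of $(u,v)$ with a negligible function of $y$ is negligible.
So, if the fibres $f(u,v,\cdot)$ of a function $f$ come from a list of bounded length, we may replace each member of the list by an equivalent function and change $f$ only negligibly.

After repeating and negating members of the family, we have $Q=-\sum_{r=1}^\rho Q_r$ with $\rho=O(1)$.
The functions $K_r-\delta$ on $\Pi_{j+1}$ are Boolean, have disjoint supports, and vanish at $0$.
For a word $E$, the function $K_r(u)Z_jE$ has index at most $m_{j+1}N_j$, so it is negligible.
Therefore
\[
f_Q:=\sum_{r=1}^\rho(K_r-\delta)(u)\,Z_jQ_r\approx Z_{j+1}Q.
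\]
Construct $f'_{Q'}\approx Z'_{j+1}Q'$ in the same way, using the variable $v$.

For (a), every fibre of $f_Q+f'_{Q'}$ is one of $0$, $Z_jQ_r$, $Z_j'Q_t'$, or $Z_jQ_r+Z_j'Q_t'$.
Replacing these by equivalent Boolean functions yields a Boolean function.
The same argument applies to $\eta Q$ and $\eta'Q'$.

For (b), consider $f=\delta(u)Z_jP+f_Q$ and $f'=\delta(v)Z_j'P'$.
All fibres of $f$ and of $f'$ are nearly Boolean.
The fibre of $f+f'$ over $(u,v)=(0,0)$ is $Z_jP+Z_j'P'$, which is nearly $k$-Boolean.
Each of its other fibres is one of $0$, $Z_jP$, $Z_j'P'$, $Z_jQ_r$, or $Z_jQ_r+Z_j'P'$, and so is nearly Boolean.
Replacing fibres proves (b).

For the last assertion, use one-element families in (a), and repeat the proof of (b) with $f_Q=0$.
\end{proof}

\subsection{Relations at level zero}

\begin{lemma}
\label{lem: disjoint}
Let $D_1,\dotsc,D_\rho$ be even $\{0,\pm1\}$-valued functions on $\Omega_0$ with disjoint supports, all depending only on the same $h$ coordinates.
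If $B_1,\dotsc,B_\rho$ are Boolean, then $\sum_iD_iB_i$ is nearly Boolean.
\end{lemma}

\begin{proof}
Adding the indicator of the set where some $D_i$ equals $-1$ gives a Boolean function.
That indicator has index at most $m_0^{2h}=N_0/m_0$.
\end{proof}

\begin{lemma}
\label{lem: relations}
Let $E$ and $E'$ be words.
\begin{itemize}
\item[(a)] If $[E,E']=0$, then $E\perp_0E'$.
\item[(b)] If the words $F$ and $F'$ differ in exactly one position and $[F,E]=[F',E]=1$, then $F-F'\perp_0E$.
\item[(c)] If $E\neq E'$ and $[E,E']=0$, there are words $F$ and $F'$ with
\[
[F,E]=[F',E']=1,\qquad [F,E']=[F',E]=0,\qquad F-F'\perp_0E+E'.
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (a), write $E=zB$ and $E'=zB'$, where $z$ is one common factor.
The functions $1$, $z$, and $B'$ are negligible.
The nine Boolean functions $zB_1+(1-z)B_2$, with $B_1\in\{0,B,1-B\}$ and $B_2\in\{0,B',1-B'\}$, are therefore equivalent to the nine functions $\eta E+\eta'E'$.

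For (b), let $F$, $F'$, and $E$ have the letters $i$, $i'$, and $l$ in the position $t$ where $F$ and $F'$ differ.
These letters are distinct, so $D_1=\eta(K_i-K_{i'})(x_t)$ and $D_2=\eta'K_l(x_t)$ have disjoint supports.
Apply Lemma~\ref{lem: disjoint}.

For (c), let $T$ be the set of positions where $E$ and $E'$ differ.
It is nonempty and proper.
Write $E=yz$ and $E'=y'z$, where $y$ and $y'$ collect the factors in $T$.
Obtain $z'$ from $z$ by changing every letter, and put $F=y'z'$ and $F'=yz'$.
The four pairings are as claimed.
The cases with $\eta\eta'=0$ follow from (a), so let $\eta,\eta'\in\{\pm1\}$, and set
\[
D_1=\eta(y'-y),\qquad D_2=\eta'(y+y'-1).
\]
At every point, one of $D_1,D_2$ is zero and the other is $\pm1$.
Hence
\begin{equation}
\label{eq: four}
D_1z'+D_2z+\tfrac12(1-D_1-D_2)
\end{equation}
is Boolean.
Its last term is one of $y$, $y'$, $1-y$, $1-y'$.
These and $z$ are negligible, so~\eqref{eq: four} is equivalent to $\eta(F-F')+\eta'(E+E')$.
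\end{proof}

Up to relabeling and complementing variables, \eqref{eq: four} is the quadratic Boolean function of four variables studied by Ambainis~\cite{Am06}.

Next we build a $k$-pair.
Label the first $h$ positions by the $2$-subsets of $[k]$.
For $i\in[k]$, define three words:
\begin{itemize}
\item $C_i$ has the letter $i$ in every position;
\item $E_i$ has the letter $l$ in position $\{i,l\}$ for each $l>i$, and $i$ elsewhere;
\item $F_i$ has the letter $l$ in position $h+l$ for each $l\in[k]\setminus\{i\}$, and $0$ elsewhere.
\end{itemize}
The last definition makes sense because $h+k\leq s$.
Observe that $[E_i,E_l]=0$ always, that $[C_i,E_l]=1$ exactly when $i<l$, and that $[F_i,E_l]=1$ exactly when $i=l$.

\begin{lemma}
\label{lem: start}
The combinations $P=\sum_i(C_i-E_i)$ and $P'=\sum_iE_i$ form a $k$-pair at level $0$, and $[P,P']=h$.
\end{lemma}

\begin{proof}
The value of $[P,P']$ follows from the pairings above.
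The function $P+P'=\sum_iC_i$ is $k$-Boolean since $C_iC_l=\delta$ for $i\neq l$.

Let $c_i$ and $e_i$ be the products of the first $h$ factors of $C_i$ and $E_i$.
The remaining factors agree, so $C_i-E_i=(c_i-e_i)B_i$ with $B_i$ Boolean.
Suppose $i<l$.
Neither $C_l$ nor $E_l$ contains the letter $i$, and so $c_ic_l=c_ie_l$.
The word $E_i$ agrees with each of $C_l$ and $E_l$ precisely in position $\{i,l\}$, and so $e_ic_l=e_ie_l$.
Thus $(c_i-e_i)(c_l-e_l)=0$, and $P$ is nearly Boolean by Lemma~\ref{lem: disjoint}.

In $E_i$, replace the factor $K_l$ in position $\{i,l\}$ by $1-K_l$ for every $l>i$.
If $k-i$ is odd, also complement the last factor.
An even number of factors has been complemented, so the resulting Boolean function $\widetilde E_i$ satisfies $\widetilde E_i\approx E_i$.
For $i<l$, position $\{i,l\}$ shows that $\widetilde E_i\widetilde E_l=0$.
Hence $P'$ is nearly Boolean.
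\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: two terms}]
First, if $E$ is a word and $[Q,E]=0$, then
\begin{equation}
\label{eq: one word}
Q\perp_1E.
\end{equation}
Indeed, the words $F$ with $[F,E]=1$ are connected to one another by single-letter changes within that set, and their coefficients in $Q$ sum to zero.
So $Q$ is in the integer span of the combinations shown to be $\perp_0E$ in Lemma~\ref{lem: relations}(a) and (b), and Lemma~\ref{lem: select}(a) applies.
By the same lemma, a combination that pairs to zero with each of several words is $\perp_2$ their sum.

Fix $i\geq2$, and let $F,F'$ be given by Lemma~\ref{lem: relations}(c) for $E_1,E_i$.
Then $F_1-F_i-(F-F')$ pairs to zero with both $E_1$ and $E_i$, so it is $\perp_2E_1+E_i$.
Since $F-F'$ is as well, $F_1-F_i\perp_3E_1+E_i$.
For $l\notin\{1,i\}$, we have $F_1-F_i\perp_1E_l$ by~\eqref{eq: one word}.
Summing on the right,
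\[
F_1-F_i\perp_4P'.
\]
The combination $Q=\sum_i[P,E_i]F_i-P$ pairs to zero with every $E_l$, so $Q\perp_2P'$.
Since $\sum_i[P,E_i]=h$,
\[
hF_1=P+Q+\sum_{i\geq2}[P,E_i](F_1-F_i).
\]
Lemmas~\ref{lem: start} and~\ref{lem: select}(b) show that $(hF_1,P')$ is a $k$-pair at level $5$.
For $l\geq2$, \eqref{eq: one word} gives $E_l\perp_1hF_1$.
Applying Lemma~\ref{lem: select}(b) on the other side, we find that $(hF_1,E_1)$ is a $k$-pair at level $6$.

Thus $hZ_6F_1+Z_6'E_1$ is nearly $k$-Boolean on $\Omega_6$.
Here $Z_6F_1$ and $Z_6'E_1$ are the indicators of two subgroups of order $N$ with trivial intersection.
Identify $\Omega_6$ with $A\times A$ so that these are $0\times A$ and $A\times0$.
\end{proof}

\section{ETFs near Gerzon's bound}
\label{sec: ETF}

We now prove our main result.
Its congruence on $d$ is forced for ETFs with these parameters, by Proposition~\ref{prop: basics}(c).

\begin{theorem}
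\label{thm: main}
Let $p$ be an odd prime, let $a\in\F_p$ satisfy $a^2\neq1$, and put $\epsilon=1/(3000p^2)$.
For every sufficiently large $d\equiv a\pmod p$, there is an $(a,1,a+1)$-ETF of
\[
n\geq\binom{d+1}{2}-O(d^{2-\epsilon})
\]
vectors in an orthogonal geometry on $\F_p^d$.
The implied constant depends only on $p$.
\end{theorem}

\begin{proof}
Choose $k\in\{2,\dotsc,p-1\}$ with $2k-1\equiv a\pmod p$.
Then $k$ and $h$ are nonzero in $\F_p$.
Take $m$, $N$, $A$, and $g$ as in Theorem~\ref{thm: two terms}, and let $L$ be an integer with $2\leq L\leq m^{1/4}$.
We will specify $m$ and $L$ in Step~4.
All matrices are over $\F_p$.

\smallskip\noindent\emph{Step 1: A matrix with the required entries.}
Every nonzero element of $\F_p$ is a sum of two squares.
Using $2\times2$ blocks, we see that $\F_p^{2p}$ with the dot product has an orthogonal basis of any prescribed constant nonzero norm.
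The sum of such a basis is nonzero and isotropic, as is $\one$.
By Witt's theorem, there are orthogonal bases $\{\sigma_\alpha\}$ and $\{\tau_\beta\}$ with
\[
\sigma_\alpha^\top\sigma_\alpha=kh,\qquad \tau_\beta^\top\tau_\beta=k,\qquad \sum_\alpha\sigma_\alpha=-k\one,\qquad \sum_\beta\tau_\beta=\one.
\]

A \textbf{label} is a tuple $\xi=(i,j,\alpha,\beta)$ with $1\leq i<j\leq L$ and $\alpha,\beta\in[2p]$.
Let $X$ consist of the triples $(\xi,u,v)$ with $u,v\in A$, and put $Y=[L]\times[2p]\times A$.
Define $\Psi$ to be the $X\times Y$ matrix whose row $(\xi,u,v)$ is
\[
e_i\otimes\sigma_\alpha\otimes e_u+e_j\otimes\tau_\beta\otimes e_v,
\]
where the $e$'s are standard basis vectors.
Let $\Gamma$ be the adjacency matrix of the complete $L$-partite graph on $Y$ whose parts are given by the first coordinate.
Since $p$ divides $N$,
\begin{equation}
\label{eq: Psi}
\Psi^\top\Psi=-k\Gamma,\qquad \Gamma^2=0.
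\end{equation}

Partition $k^{-1}\Psi\Psi^\top$ into blocks according to labels.
Each diagonal block has entries $h\delta(u-u')+\delta(v-v')$.
Each off-diagonal block has entries $\gamma\,\delta(t-t')$ for some $\gamma\in\F_p$, where $t$ is one of $u,v$ and $t'$ is one of $u',v'$.
This is because distinct labels either have at most one of $i,j$ in common, or have both in common and differ in $\alpha$ or $\beta$.
Likewise, the block of $\Psi$ with row label $\xi$ and columns $\{(i',\alpha')\}\times A$ has entries $\gamma\,\delta(t-t')$, with $t$ one of $u,v$ and $t'$ the column variable.

Fix distinct lines $\ell_1,\dotsc,\ell_{p-1}$ through the origin in a subgroup $\F_m^2\leq A$.
For $\gamma\in\F_p$, choose $0\leq\rho<p$ with $\rho\equiv-\gamma$, and put
\[
\theta_\gamma=\sum_{r=1}^\rho(\one_{\ell_r}-\delta).
\]
This function is Boolean, and $\theta_\gamma-\gamma\delta=\sum_{r\leq\rho}\one_{\ell_r}$ in $\F_p$.
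Obtain $M$ from $k^{-1}\Psi\Psi^\top$ by replacing each diagonal block by $g(u-u',v-v')$ and each off-diagonal block $\gamma\delta(t-t')$ by $\theta_\gamma(t-t')$.
Then $M$ is symmetric, with diagonal $k$ and all other entries in $\{0,1\}$.
Obtain a $\{0,1\}$-matrix $B_1$ from $\Psi$ by the same replacement of $\gamma\delta$ with $\theta_\gamma$.

\smallskip\noindent\emph{Step 2: The error space.}
Let $\mathscr S$ consist of the $O(1)$ subgroups of $A\times A$ provided by Theorem~\ref{thm: two terms}, together with all $\ell_r\times A$ and $A\times\ell_r$.
Each has index at most $N/m$.
For a label $\xi$, let $\mathcal N_\xi\leq\F_p^X$ be spanned by the indicators of the sets $\{\xi\}\times D$, where $D$ is a coset of a member of $\mathscr S$.
Put $\mathcal N=\bigoplus_\xi\mathcal N_\xi$.

Subgroups of $A\times A$ with indices at most $N/m$ and $N$ intersect nontrivially, so any two of their cosets meet in a multiple of $p$ points.
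Hence
\begin{equation}
\label{eq: null}
\mathcal N\text{ is orthogonal to itself and to the columns of }\Psi.
\end{equation}
The columns of $M-k^{-1}\Psi\Psi^\top$ and of $\Delta:=B_1-\Psi$ lie in $\mathcal N$.
In particular, $B_1^\top B_1=-k\Gamma$ by~\eqref{eq: Psi}.
The columns of $\Delta^\top$ and of $\Gamma$ are spanned by indicators of sets $\{(i,\alpha)\}\times D$ with $D$ a coset of some $\ell_r$, and $\Psi$ maps each such indicator into $\mathcal N$.

Put $H_1=kI+\Gamma$, so that $H_1^{-1}=k^{-1}I-k^{-2}\Gamma$.
By the preceding remarks, the symmetric matrix
\begin{align*}
R&:=M-B_1H_1^{-1}B_1^\top\\
&\phantom{:}=(M-k^{-1}\Psi\Psi^\top)-\Delta H_1^{-1}B_1^\top-k^{-1}\Psi\Delta^\top+k^{-2}\Psi\Gamma B_1^\top
\end{align*}
has all of its columns in $\mathcal N$.

\smallskip\noindent\emph{Step 3: Factoring the error.}
We claim that $kR=B_2B_2^\top$ for a $\{0,1\}$-matrix $B_2$ with $O(N)$ columns, all in $\mathcal N$.
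Call $\{\xi\}\times D$ \textbf{elementary} if $D$ is a union of cosets of a single member of $\mathscr S$.
The space $\mathcal N_\xi$ has a basis of $O(N/m)$ elementary indicators.
Moreover, splitting into level sets expresses any one vector of $\mathcal N_\xi$ as a linear combination of $O(1)$ elementary indicators.

An off-diagonal block of $R$ has columns in some $\mathcal N_\xi$ and rows in some $\mathcal N_{\xi'}$.
It is therefore a linear combination of $O(N/m)$ matrices $\one_D\one_{D'}^\top$ with $D,D'$ elementary and disjoint.

For the diagonal blocks, let $(z_1,\dotsc,z_L)\in A^L$ act on $X$ and $Y$ by
\[
(\xi,u,v)\mapsto(\xi,u+z_i,v+z_j),\qquad (i,\alpha,t)\mapsto(i,\alpha,t+z_i).
\]
This action preserves $M$, $B_1$, and $\Gamma$, hence also $R$.
So a diagonal block of $R$ has entries $f(x-x')$ for $x,x'\in A\times A$, where $f\in\mathcal N_\xi$.
Write $f=\sum_{\Lambda\in\mathscr S}f_\Lambda$ with $f_\Lambda$ constant on the cosets of $\Lambda$.
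The matrix $[f_\Lambda(x-x')]$ equals $\sum_D\one_Dy_D^\top$, where $D$ runs over these cosets and each $y_D$ is constant on them.
Split $y_D$ into its value on $D$ and its level sets outside $D$.
The block becomes a linear combination of $O(N/m)$ matrices $\one_D\one_{D'}^\top$ with $D,D'$ elementary and either equal or disjoint.

There are $O(L^4)$ blocks, and $L^4\leq m$.
Now use $R=\frac12(R+R^\top)$, along with the identity
\[
\one_D\one_{D'}^\top+\one_{D'}\one_D^\top=\one_{D\cup D'}\one_{D\cup D'}^\top-\one_D\one_D^\top-\one_{D'}\one_{D'}^\top
\]
for disjoint $D,D'$.
We find that $kR$ is a linear combination of $O(N)$ matrices $yy^\top$, where each $y\in\mathcal N$ has entries in $\{0,1\}$.
Repeating each $y$ fewer than $p$ times gives the columns of $B_2$.
Say there are at most $\kappa N$ of them, where $\kappa$ depends only on $p$.

\smallskip\noindent\emph{Step 4: Completion to an ETF.}
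Given a large $d\equiv a\pmod p$, let $m$ be the least power of $p$ with $m^{\nu+1/4}\geq d$, and put $L=\lfloor(d/N-\kappa)/(2p)\rfloor$.
Then $2\leq L\leq m^{1/4}$ and $N=O(d^{1-1/(4\nu+1)})$, where $4\nu+1<3000p^2$.
Also $2pLN=d-O(N)$, and so
\[
|X|=4p^2\tbinom L2N^2=\tfrac12d^2-O(dN)=\tfrac12d^2-O(d^{2-\epsilon}).
\]

Pad $B_2$ with zero columns until $B=[\,B_1\ \ B_2\,]$ has exactly $d+1$ columns, and let $H=H_1\oplus kI$ have order $d+1$.
Step~3 gives $M=BH^{-1}B^\top$, while~\eqref{eq: Psi} and~\eqref{eq: null} give $B^\top B=(-k\Gamma)\oplus0=kH-H^2$.
Consequently,
\[
\widehat M:=\begin{bmatrix}M&B\\B^\top&H\end{bmatrix}=WH^{-1}W^\top,
\qquad\text{where}\quad W=\begin{bmatrix}B\\H\end{bmatrix}\quad\text{and}\quad W^\top W=kH.
\]
Thus $\widehat M$ has rank $d+1$ and satisfies $\widehat M^2=k\widehat M$.
Its diagonal is $k$ and its other entries are in $\{0,1\}$.
The diagonal of the last equation shows that the number of off-diagonal ones in each row is divisible by $p$, that is, $\widehat M\one=k\one$.

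The order $n=|X|+d+1$ of $\widehat M$ is congruent to $2k$ modulo $p$.
Put $G=2\widehat M-J$.
Then $G/(2k)=\widehat M/k-J/n$ is the difference of two commuting idempotents with nested images, of ranks $d+1$ and $1$.
Hence $G^2=2kG$ and $\rank G=d$.
As $G$ has diagonal $a$ and all other entries $\pm1$, Proposition~\ref{prop: basics}(a) completes the proof.
\end{proof}

\begin{corollary}
\label{cor: all d}
Let $q=p^l$ be odd and $a\in\F_p\setminus\{\pm1\}$.
In any orthogonal geometry on $\F_q^d$, the largest $(a,1)$-equiangular system has $\binom{d+1}{2}-O(d^{2-\epsilon})$ vectors, with $\epsilon$ and the implied constant depending only on $p$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: main} in the dimension $d'\equiv a\pmod p$ with $d-p\leq d'<d$, and extend scalars to $\F_q$.
A quadratic space of dimension $d'$ embeds in both quadratic spaces of dimension $d$.
Gerzon's bound gives the other inequality.
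\end{proof}

Bell and Rowlinson~\cite{BR03} proved that a graph has at most $\binom{t+1}{2}$ vertices if its adjacency matrix has an eigenvalue $\mu\notin\{0,-1\}$ whose eigenspace has codimension $t>2$.
Line graphs of complete graphs show that this is asymptotically sharp for $\mu=-2$.

\begin{corollary}
\label{cor: graphs}
For each integer $\mu\notin\{0,-1\}$, there is $\epsilon>0$ with the following property.
For all large $t$, some graph on at least $\binom{t+1}{2}-O(t^{2-\epsilon})$ vertices has $\mu$ as an eigenvalue with eigenspace of codimension at most $t$.
\end{corollary}

\begin{proof}
Let $k\geq2$, fix any prime $p$, and repeat Step~1 above over $\mathbb Z$ with the following changes.
Take for $\{\tau_\beta\}$ the standard basis of $\mathbb Z^4$, and for $\{\sigma_\alpha\}$ four orthogonal vectors of norm $h$ in $\mathbb Z^4$; these exist by the four-square theorem and quaternion multiplication.
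Use $\Psi\Psi^\top$ in place of $k^{-1}\Psi\Psi^\top$.
For $\gamma\leq0$, define $\theta_\gamma$ using $-\gamma$ lines, and for $\gamma>0$, put $\theta_\gamma=1-\theta_{-\gamma}$.
Only $O(1)$ lines are needed.

The resulting integer matrix $M$ has order $16\binom L2N^2$, and the columns of $M-\Psi\Psi^\top$ lie in the real span of $O(L^2N/m)$ coset indicators.
So $\rank M\leq4LN+O(N)$.
Choosing $m$ and $L$ as in Step~4, with $4$ in place of $2p$, makes $\rank M<t$ and the order $\frac12t^2-O(t^{2-\epsilon})$.
The graph with adjacency matrix $M-kI$ handles $\mu=-k$.
Its complement has adjacency matrix $J-M+(k-1)I$ and handles $\mu=k-1$.
\end{proof}

\section{Necessary conditions for equality}
\label{sec: necessary}

Although the norm does not affect the leading term, it does govern exact equality.
The operator $\mathcal R$ below is an analog of the residual tensor that Djaljapayan, Liao, and Yu~\cite{DLY26} use for real lines.
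In place of positivity, we use an argument with elements of maximal rank from Moore's theory of flat bilinear forms~\cite{Mo77}.

\begin{theorem}
\label{thm: gap}
Let $\{\varphi_i\}_{i\in[n]}$ be an $(a,1)$-equiangular system in a quadratic space of dimension $d\geq2$ over $\F_q$, where $a^2\neq1$.
\begin{itemize}
\item[(a)] If $a^2\neq d+2$ in $\F_q$, then $n\leq\frac12(d^2+1)$.
\item[(b)] If $n=\binom{d+1}{2}$, then $a^2=d+2$, the frame constant is $c=\frac12a(a^2-1)$, and for all vectors $u,v,x,y$,
\begin{multline}
\label{eq: fourth}
\sum_i\langle\varphi_i,u\rangle\langle\varphi_i,v\rangle\langle\varphi_i,x\rangle\langle\varphi_i,y\rangle\\
=\tfrac12(a^2-1)\bigl(\langle u,v\rangle\langle x,y\rangle+\langle u,x\rangle\langle v,y\rangle+\langle u,y\rangle\langle v,x\rangle\bigr).
\end{multline}
\end{itemize}
\end{theorem}

\begin{proof}
Extend scalars to an algebraic closure, and put $P_i=\varphi_i\varphi_i^\dagger$.
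On the $\binom{d+1}{2}$-dimensional space of self-adjoint operators, define
\[
\mathcal R(P)=\tfrac12(a^2-1)\bigl((\tr P)I+2P\bigr)-\sum_i\tr(PP_i)P_i.
\]
Since $\tr(P_iP_j)=1+(a^2-1)\delta_{ij}$,
\begin{equation}
\label{eq: residual}
\mathcal R(P_j)=\tfrac12a(a^2-1)I-\sum_iP_i,\qquad
\mathcal R(I-aP_j)=\tfrac12(a^2-1)(d+2-a^2)I.
\end{equation}
If $\sum_jt_jP_j=0$ and $\sum_jt_j=0$, then pairing with $P_i$ gives $t_i=0$.
So the operators $P_j-P_1$ with $j\geq2$ are linearly independent.
They lie in $\ker\mathcal R$, whence
\begin{equation}
\label{eq: upper rank}
\rank\mathcal R\leq\tbinom{d+1}{2}-n+1.
\end{equation}

We claim that
\begin{equation}
\label{eq: lower rank}
I\in\im\mathcal R\quad\Longrightarrow\quad\rank\mathcal R\geq\tfrac12(d+1).
\end{equation}
Put $\beta_u(v)=\frac12\mathcal R(uv^\dagger+vu^\dagger)$ and $T(u,v,x,y)=\langle\beta_u(v)x,y\rangle$.
Then $T$ is the right side of~\eqref{eq: fourth} minus the left side, so it is symmetric in all four arguments.
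Choose a nonisotropic $u$ for which $\beta_u$ has maximal rank.
This is possible because both conditions define nonempty Zariski-open sets.

Let $z,z'\in\ker\beta_u$, and let $x,y$ be arbitrary.
We have $\beta_x(z)\in\im\beta_u$, since otherwise $\beta_{u+tx}$ would have larger rank than $\beta_u$ for all but finitely many $t$.
Writing $\beta_x(z)=\beta_u(v)$, we find
\[
T(x,y,z,z')=T(u,v,y,z')=T(u,z',v,y)=0,\qquad T(x,y,u,z)=0.
\]
The operators $\beta_x(y)$ span $\im\mathcal R$.
So if $I\in\im\mathcal R$, then $\ker\beta_u$ is a totally isotropic subspace of the nondegenerate space $u^\perp$.
Its dimension is then at most $\frac12(d-1)$, and~\eqref{eq: lower rank} follows.

Part (a) is immediate from~\eqref{eq: residual}, \eqref{eq: upper rank}, and~\eqref{eq: lower rank}.
In part (b), we have $\rank\mathcal R\leq1$, so $I\notin\im\mathcal R$.
The system is tight by Proposition~\ref{prop: basics}(b), and so both operators in~\eqref{eq: residual} are multiples of $I$.
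They must vanish.
This gives the values of $a^2$ and $c$, and shows that $\mathcal R$ annihilates $I$ and every $P_j$.
The traceless operators $P_j-P_1$ span a hyperplane.
Either $\tr P_1=a$ is nonzero, or $a=0$ and $\tr I=d=-2$ is nonzero.
In both cases $\mathcal R=0$, which is~\eqref{eq: fourth}.
\end{proof}

\begin{corollary}
\label{cor: converse}
For $d\geq2$, Gerzon's bound is attained by a $(3,1)$-equiangular system in characteristic $p$ if and only if $p$ divides $d-7$.
For $d\geq4$, it is attained in characteristic $3$ if and only if $d\equiv1\pmod3$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm: gap}(b) and Proposition~\ref{prop: known}.
For the second statement, note that Lemma~\ref{lem: prime field} forces $a=0$.
\end{proof}

\begin{remark}
The improvement in Theorem~\ref{thm: gap}(a) is linear in $d$, and this order is best possible.
Indeed, the matrix $[\,2|D\cap D'|-1\,]$, indexed by the $2$-subsets of $[d]$, has rank at most $d$.
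So there are $\binom d2$ equiangular vectors of norm $3$ in dimension at most $d$, whatever the characteristic.
\end{remark}

\section{Failure of Gerzon equality in dimensions 6, 8, 9, 11, and 15}
\label{sec: small}

\begin{theorem}
\label{thm: small}
For $2\leq d\leq38$, Gerzon's bound is attained in some $d$-dimensional orthogonal geometry over a finite field of odd characteristic if and only if $d\notin\{5,6,8,9,11,15\}$.
\end{theorem}

By Proposition~\ref{prop: known}, it remains to exclude $d\in\{6,8,9,11,15\}$.
We do so by hand, counting modulo $p$ in a decomposition like the pillars of Lemmens and Seidel~\cite{LS73}.
Vectors of the system may be replaced by their negatives at will.
A \textbf{clique} is a set of vectors whose pairwise scalar products all equal $1$; related sets over finite fields are studied in~\cite{JK25}.
Given a clique $\varphi_1,\dotsc,\varphi_5$, sign each other vector $\varphi$ so that $T=\{i:\langle\varphi_i,\varphi\rangle=-1\}$ has at most two elements.
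We call $T$ the \textbf{pattern} of $\varphi$, and we write $N_T$ for the number of vectors with pattern $T$.

\begin{lemma}
\label{lem: patterns}
Suppose an $(a,1)$-equiangular system attains Gerzon's bound and contains a clique of size $5$.
If $|T|=2$ and $|T'|=1$, then in $\F_q$,
\[
32N_T=(a+1)(a-1)^3,\qquad 8(N_{T'}-N_T)=(a-1)^3.
\]
\end{lemma}

\begin{proof}
For $U\subseteq[5]$ of even size, sum $\prod_{i\in U}\langle\varphi_i,\varphi\rangle$ over the vectors $\varphi$ outside the clique.
By tightness and~\eqref{eq: fourth}, the results for $|U|=0,2,4$ are
\[
\mu_0=n-5,\qquad \mu_2=c-2a-3,\qquad \mu_4=\tfrac32(a^2-1)-4a-1.
\]
Multiplying by $(-1)^{|U\cap T|}$ or $(-1)^{|U\cap T'|}$ and summing over $U$ gives
\[
16N_T=\mu_0-2\mu_2+\mu_4,\qquad 16N_{T'}=\mu_0+2\mu_2-3\mu_4.
\]
Substitute $c=\frac12a(a^2-1)$ and $n=1+a(c-a)$.
\end{proof}

\begin{lemma}
\label{lem: 36}
There is no $(0,1)$-equiangular system of $36$ vectors in dimension $8$ and characteristic $5$ that contains a clique of size $5$.
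\end{lemma}

\begin{proof}
Suppose otherwise, and consider any clique of size $5$.
By Lemma~\ref{lem: patterns}, $N_T$ is congruent modulo $5$ to $2$ for $|T|=2$ and to $0$ for $|T|=1$.
As there are $31$ vectors outside the clique, $N_\varnothing\equiv1$.
The clique has Gram matrix $J-I$, with inverse $-I-J$.
So the orthogonal complement $V$ of its span is a quadratic space of dimension $3$.
Projecting onto $V$ adds $(5-2|T|)^2$ to all scalar products among the vectors with pattern $T$.

We first show that $N_T=2$ whenever $|T|=2$.
If not, $V$ contains seven vectors of norm $1$ with pairwise products in $\{0,2\}$.
Some three of them have equal pairwise products, since the Ramsey number $R(3,3)$ is $6$.
If these products are $0$, the three form an orthonormal basis.
A fourth vector then has coordinates in $\{0,2\}$, and so cannot have norm $1$.
If these products are $2$, then two of the three span a nondegenerate plane.
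The sum of the three is isotropic and orthogonal to that plane, so it is zero.
Each other vector has products in $\{0,2\}$ with the three, and these sum to zero, so all of them vanish.
The other vectors thus lie on one line and have products $\pm1$, a contradiction.

Since $N_\varnothing\geq1$, there are cliques of size $6$.
For any such clique and any $T\subseteq[6]$, let $N_T'$ count the other $30$ vectors whose set of $-1$'s is $T$ or its complement.
Deleting a member $l\notin T$ of the clique gives
\[
N_T=N_T'+N'_{T\cup\{l\}}\quad(1\leq|T|\leq2),\qquad N_\varnothing=N'_\varnothing+N'_{\{l\}}+1.
\]
The inclusion graph between the $2$-sets and $3$-sets of $[6]$ is connected.
So there is $t\in\{0,1,2\}$ such that $N_T'=t$ for $|T|=2$ and $N_T'=2-t$ for $|T|=3$, while $N_T'\equiv-t\pmod5$ for $|T|=1$.
If $t>0$, we count at least $15t+10(2-t)+18>30$ vectors.
Hence $t=0$: exactly $20$ vectors have three $-1$'s, and none has exactly two.

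There is no clique of size $7$.
Otherwise, take a vector with three $-1$'s on its first six members, and sign it to have product $1$ with the seventh.
Deleting a member on which it is $-1$ leaves a clique of size $6$ on which it has exactly two $-1$'s.

Consequently, for any clique of size $5$, the vectors with empty pattern have pairwise products $-1$.
Four of them would project to vectors in $V$ with the invertible Gram matrix $I-J$, which is impossible.
So $N_\varnothing=1$.
For a clique of size $6$, this forces $N'_\varnothing=0$ and $N'_{\{l\}}=0$ for all $l$.
Only $20$ of the $30$ vectors are accounted for, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: small}]
Suppose an $(a,1)$-equiangular system attains Gerzon's bound in dimension $d\in\{6,8,9,11,15\}$ and characteristic $p$.
Then $a\in\F_p$ by Lemma~\ref{lem: prime field}, and $a^2=d+2$ by Theorem~\ref{thm: gap}.
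Since $a^2\neq1$, the prime $p$ does not divide $d+1$.

Sign the vectors so that $\varphi_1$ has product $1$ with all the others.
There are at least $20$ others and $R(4,4)=18$~\cite{GG55}, so four of them have equal pairwise products.
If these products are $-1$, negate both $\varphi_1$ and the form, which replaces $a$ with $-a$.
In either case, we obtain a clique of size $5$.

Let $x$ and $y$ be the least values of $N_T$ for $|T|=2$ and $|T|=1$, respectively.
Then
\begin{equation}
\label{eq: room}
10x+5y\leq n-5.
\end{equation}
Using $a^2=d+2$, Lemma~\ref{lem: patterns} becomes the following pair of equations in $\F_p$:
\[
a=\frac{d+3}{2}-\frac{16x}{d+1},\qquad 8(y-x)=(d+5)a-3d-7.
\]
For each integer $x$ with $0\leq x\leq(n-5)/10$, substitute the first expression into $a^2-d-2$.
The result is a nonzero rational number whose numerator is divisible by $p$.
Table~\ref{tbl: cases} lists every odd prime $p\nmid d+1$ that arises, together with $a$ and the least nonnegative residue $y_0$ of $y$.

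\begin{table}
\small
\begin{tabular}{rrl|l}
$d$ & $n-5$ & $a$ & $(x,p,a,y_0)$\\ \hline
6 & 16 & $(63-32x)/14$ & $(1,607,219,299)$\\[2pt]
8 & 31 & $(99-32x)/18$ & $(1,1249,767,619)$, $(2,5,0,0)^*$, $(2,13,7,3)$,\\
 & & & $(2,31,14,17)$, $(3,359,60,321)$\\[2pt]
9 & 40 & $(30-8x)/5$ & $(1,11,0,5)^*$, $(1,19,12,13)$, $(2,79,66,54)$,\\
 & & & $(3,239,49,204)$, $(4,271,108,121)$\\[2pt]
11 & 61 & $(21-4x)/3$ & $(1,43,20,36)$, $(2,13,0,10)$, $(4,23,17,10)$,\\
 & & & $(5,29,10,20)$\\[2pt]
15 & 115 & $9-x$ & $(1,47,8,38)$, $(3,19,6,2)^*$, $(7,13,2,12)$,\\
 & & & $(9,17,0,11)$, $(11,13,11,6)$
\end{tabular}
\medskip
\caption{Cases in the proof of Theorem~\ref{thm: small}. Only the starred entries satisfy $10x+5y_0\leq n-5$.}
\label{tbl: cases}
\end{table}

By~\eqref{eq: room}, the only remaining possibilities for $(d,p,a)$ are $(8,5,0)$, $(9,11,0)$, and $(15,19,6)$.
The first is excluded by Lemma~\ref{lem: 36}.
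For the other two, regard $a$ as the even integer shown, and take a principal submatrix of even order $t$ in the integer matrix $S+aI$.
It is congruent to $J-I$ modulo $2$, so its determinant is odd and in particular nonzero.
Its rank modulo $p$ is at most $d$, so its determinant is divisible by $p^{t-d}$.
Hadamard's inequality gives
\[
p^{t-d}\leq(t-1+a^2)^{t/2}.
\]
For $(9,11,0)$ and $t=44$, this says $11^{35}\leq43^{22}$, which is false because $11^{13}>4^{22}$.
For $(15,19,6)$ and $t=120$, it is equivalent to $19^7\leq155^4$, which is also false.
\end{proof}

The necessary condition $a^2=d+2$ is thus not sufficient in small dimensions.
On the other hand, Theorem~\ref{thm: main} shows that any obstruction in large dimensions must be invisible in the leading term.

\begin{problem}
Fix an odd prime $p$ and $a\in\F_p\setminus\{\pm1,\pm3\}$.
Is Gerzon's bound attained with norm $a$ in infinitely many dimensions $d\equiv a^2-2\pmod p$?
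Is it attained, in any odd characteristic, in some dimension $d=7+2^j$ with $j\geq5$?
\end{problem}

\end{document}
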